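# Self-averaging of the tunnelling gap at the percolation threshold of a transverse Ising model with long-range connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the transverse Ising model (TIM) on a lattice where two sites at distance $r$ are coupled with a probability decaying as $1/r^{d+\sigma}$. The theory of its transition at the percolation threshold assumes that a cluster of $N$ spins has a gap $\Delta\sim e^{-\kappa N}$. We prove this law with a single non-random coefficient. For every $d$, every $0<\sigma<1$ and every transverse field, $N^{-1}\ln(1/\Delta)$ converges in probability on large critical clusters to a constant $\kappa$. This constant is positive whenever the field is weaker than the exchange. The low-energy tail of the gap distribution follows, including its amplitude in terms of $\kappa$ for $\sigma\le d/3$. The gap exponent is $\psi=(d+\sigma)/2$ for $d/3<\sigma<1$, but $\psi=2\sigma$ for smaller $\sigma$.

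---

The low-energy behaviour of random quantum magnets is governed by rare ordered regions, which reverse their magnetisation by tunnelling [1,2]. At an infinite randomness fixed point this leads to activated scaling: the gap of a region of linear size $L$ obeys $-\ln\Delta\sim L^\psi$.

Dilution offers a simple route to such a fixed point. Harris [3] noted that order can survive on a critical percolation cluster up to a nonzero transverse field. Senthil and Sachdev [4] argued that along the resulting vertical phase boundary, $\psi$ is the fractal dimension of the clusters. Dutta and Loganayagam [5] extended the argument to long-range connections and proposed $\psi=(d+\sigma)/2$ throughout the long-range regime.

These arguments have a geometric and a quantum ingredient. The geometry of critical long-range percolation has since been established in a wide range of parameters by Hutchcroft [6–9]. The quantum ingredient is the relation $\Delta\sim e^{-\kappa N}$, which is suggested by perturbation theory in the field. Exponentially small splittings have been derived on regular lattices (see Ref. [10] and references therein). A critical cluster, however, contains chains, loops and bottlenecks of all sizes, and here its coordination numbers are unbounded. It is not evident that one coefficient $\kappa$ describes clusters of different shapes and sizes.

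The closest result known to us concerns the contact process. Schapira and Valesin [11] proved that its extinction time has an exponential rate on *supercritical* clusters, when the infection rate exceeds the one-dimensional threshold. Their argument combines supermultiplicativity with a tiling by boxes. We follow the same general plan, but critical clusters have no such tiling, and we place no restriction on the field.

The model is
$$
H=-J\sum_{\{i,j\}\ \rm open}Z_iZ_j-\Gamma\sum_iX_i ,\qquad J,\Gamma>0, \tag{1}
$$
where $X_i,Y_i,Z_i$ are Pauli matrices. Bonds between sites of $\mathbb Z^d$ with displacement $z$ are open independently with probability
$$
w(z)=1-\exp(-p|z|^{-d-\sigma}). \tag{2}
$$
This is the usual parametrisation of the power law of Ref. [5]. We work at the threshold $p=p_c$. Let $K$ be the cluster of the origin, regarded as a graph, and let $|K|$ be its number of sites. For a finite connected graph $G$, let $\Delta(G)$ be the gap of (1) on $G$, and call $S(G)=\ln[2\Gamma/\Delta(G)]$ its action.

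Our main result is the following. *Let $d\ge1$ and $0<\sigma<1$. For every $\Gamma>0$ there is a non-random $\kappa(\Gamma)\in[0,\infty)$ such that, for every $\epsilon>0$,*
$$
\lim_{n\to\infty}\mathbb P\left(\left|\frac{S(K)}{|K|}-\kappa\right|>\epsilon\ \middle|\ |K|\ge n\right)=0 . \tag{3}
$$
*The function $\kappa(\Gamma)$ is non-increasing, and it is strictly positive for $\Gamma<J$.* In $d=1$ this covers the whole range in which the percolation transition is continuous.

We first collect the percolation results that are needed. Below, $a,c,C$ are positive constants that depend only on $d,\sigma,J,\Gamma$ and may change from line to line. The symbol $\asymp$ means equality up to such constants. The connectivity $\tau(z)=\mathbb P(z\in K)$ satisfies [6]
$$
\sum_{|z|\le R}\tau(z)\le CR^\sigma\qquad(R\ge1). \tag{4}
$$
For $\sigma<1$ one also has $\tau(z)\le C|z|^{\sigma-d}$ [7]. The tail $Q(n)=\mathbb P(|K|\ge n)$ obeys [8]
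$$
\begin{aligned}
Q(n)&\sim A_0\,n^{-1/2}, && \sigma<d/3,\\
Q(n)&\sim A_0\,n^{-1/2}(\ln n)^{1/4}, && \sigma=d/3<2,\\
Q(n)&\asymp n^{-(d-\sigma)/(d+\sigma)}, && d/3<\sigma<1,
\end{aligned} \tag{5}
$$
with $A_0=A_0(d,\sigma)>0$. A power-law upper bound on $Q$ implies that the mean cluster size below threshold satisfies $\chi(p)\le C(p_c-p)^{-C}$ [9].

The proof of (3) uses the value of $\sigma$ only through (4) and (5). It therefore also covers $\sigma\ge1$ in the first two lines of (5), and any other $\sigma>d/3$ for which the third line holds.

In all these cases
$$
Q(n)\ge c\,n^{-(d-\sigma)/(d+\sigma)},\qquad \ell_n:=\mathbb E\min(|K|,n)\asymp nQ(n).
$$
Fix an integer $b$ with $Q(bn)\le Q(n)/2$ for large $n$. We shall measure errors by
$$
\|\xi\|_n=\ell_n^{-1}\,\mathbb E\big[\,|\xi|\,;\ |K|<bn\big],
$$
in which the cluster size itself has norm at most $b$.

Let us begin the quantum part with some elementary properties of the action. The parity $\Pi=\prod_iX_i$ commutes with $H$, and the ground state is even. The gap is the distance to the lowest odd level. Indeed, by the FKG inequality the connected imaginary-time autocorrelation of any function of the $Z_i$ is at most a constant times $\sum_{ij}\langle Z_i(t)Z_j\rangle$, which involves only odd levels [12].

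Put $r_\beta(G)={\rm Tr}\,\Pi e^{-\beta H}/{\rm Tr}\,e^{-\beta H}$. By the Griffiths–Ginibre inequalities [13], the thermal average of a product of $X_i$ is non-increasing in each ferromagnetic coupling and non-decreasing in $\Gamma$. An isolated spin has $r_\beta=\tanh\beta\Gamma$. Deleting bonds therefore gives
$$
r_\beta(G)\le\prod_ir_\beta(B_i) \tag{6}
$$
for disjoint connected subgraphs $B_i$ of $G$. Since $1-r_\beta\sim2e^{-\beta\Delta}$ as $\beta\to\infty$, the action is non-negative and increases when the graph is enlarged. Also $\Delta$ increases with $\Gamma$, which gives the monotonicity of $\kappa$ once (3) is known.

For an upper bound, let $G$ have $n$ sites and $e(G)$ bonds. In the $Z$ basis, the entries of $e^{-H/\Gamma}$ lie between
$$
x_-=e^{-Je(G)/\Gamma}\sinh^n1\quad\text{and}\quad x_+=e^{Je(G)/\Gamma}\cosh^n1 .
$$
Subtracting $x_-$ from every entry does not change the action of this matrix on odd vectors. It leaves a non-negative matrix that is entrywise at most $(1-x_-/x_+)e^{-H/\Gamma}$. Hence $e^{-\Delta/\Gamma}\le1-x_-/x_+$, and
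$$
0\le S(G)\le C\,[\,n+e(G)\,]. \tag{7}
$$

The next step is to bound the distance from the two lowest levels to the rest of the spectrum. Let $G$ be connected with $n\ge2$ sites. Let $|\!\to\rangle$ be the state with all $X_i=1$, and put $|U\rangle=\prod_{i\in U}Z_i|\!\to\rangle$. In this basis the field term is diagonal, and a bond $e$ maps $U$ to the symmetric difference $U\triangle e$.

By the Perron–Frobenius theorem, the lowest normalised state of either parity sector has amplitudes $\Omega(U)>0$. They are obtained from $\langle U|e^{-tH}|U_0\rangle$ as $t\to\infty$, where $U_0$ is empty or a single site. By the Trotter formula, this matrix element is proportional to a correlation function of a classical ferromagnet with free ends, with the spins $U$ in the first layer and $U_0$ in the last.

Define $u_{ij}=\Omega(\{i,j\})/\Omega(\emptyset)$ in the even sector, set $u_{ii}=1$, and let $\rho(G)=\min_{i,j} u_{ij}$. Griffiths' inequalities give, in both sectors,
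$$
\Omega(U\triangle\{i,j\})\ge\rho\,\Omega(U). \tag{8}
$$
They also show that $u_{ij}\le1$ increases with the graph and that $u_{ik}\ge u_{ij}u_{jk}$. Two coupled spins have $u_{12}\ge\mu:=J/(J+4\Gamma)$. This proves the first of the bounds
$$
\rho(G)\ge\mu^{{\rm diam}\,G}\ \ \text{for all }\Gamma,\qquad \rho(G)\ge c\ \ \text{for }\Gamma<J, \tag{9}
$$
where ${\rm diam}$ is measured in the graph distance.

For the second bound it suffices, by monotonicity, to treat the two ends of an open chain of $n$ spins. We use its fermionic solution [14]. With $\gamma_k=X_1\cdots X_{k-1}Z_k$ and $\tilde\gamma_k=X_1\cdots X_{k-1}Y_k$,
$$
H=-i\sum_{k,l}\gamma_kM_{kl}\tilde\gamma_l,\qquad M_{kk}=\Gamma,\quad M_{k+1,k}=-J .
$$
The inverse is $(M^{-1})_{lk}=\Gamma^{-1}(J/\Gamma)^{l-k}$ for $l\ge k$, and zero otherwise. Since $\Delta=2/\|M^{-1}\|$,
$$
S(\text{chain})\ge(n-1)\ln(J/\Gamma). \tag{10}
$$

For $\Gamma<J$, the matrix $\Gamma(\Gamma/J)^{n-1}M^{-1}$ differs by at most $n(\Gamma/J)^n$ in norm from a matrix of rank one. The unit singular vectors $\varphi,\tilde\varphi$ of the lowest mode are therefore exponentially close to multiples of $(\Gamma/J)^{k-1}$ and $(\Gamma/J)^{n-l}$.

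The ground state is an eigenvector of $i\sum_{k,l}\varphi_k\tilde\varphi_l\gamma_k\tilde\gamma_l$ with eigenvalue one. Moreover $\langle\to\!|\,i\gamma_k\tilde\gamma_l=\pm\langle\to\!|Z_kZ_l$. It follows that
$$
1\le\sum_{k,l}|\varphi_k||\tilde\varphi_l|\,u_{kl}.
$$
For a fixed large $k_0$ and all large $n$, the terms with $k>k_0$ or $l\le n-k_0$ contribute at most $1/2$. One of the remaining $u_{kl}$ thus exceeds a constant, and $u_{1n}\ge\mu^{2k_0}u_{kl}\ge c$. Short chains are covered by the first bound in (9).

To convert (8) into a spectral estimate we adapt the canonical paths of Jerrum and Sinclair, in McQuillan's "winding" form [15]. The high-temperature expansion of the classical ferromagnet writes $\Omega(U)\Omega(U')$ as a limit of sums over two sets of lines. Their symmetric difference has odd degree exactly on $D=U\triangle U'$. For each possible difference, fix edge-disjoint paths within it that pair up the sites of $D$.

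Exchanging the two sets along one of these paths changes neither their joint weight nor their difference. Sort the terms by the pairing $\pi$ of $D$, and take the limit along a subsequence. This gives weights $F\ge0$ with
$$
\Omega(U)\Omega(U')=\sum_\pi F(U,U';\pi),\qquad F(U\triangle e,U'\triangle e;\pi)=F(U,U';\pi)\quad(e\in\pi). \tag{11}
$$

For a function $f$ on one sector, write $\nabla_ef(U)=f(U\triangle e)-f(U)$. The gap within that sector is the infimum of $\mathcal E(f)/{\rm Var}\,f$, where
$$
\mathcal E(f)=\frac J2\sum_{{\rm bonds}\ e}\sum_U\Omega(U)\Omega(U\triangle e)[\nabla_ef(U)]^2,
$$
$$
{\rm Var}\,f=\frac12\sum_{U,U',\pi,\pi'}F(U,U';\pi)F(U,U';\pi')[f(U)-f(U')]^2 .
$$

The pairings $\pi,\pi'$ split $D$ into alternating cycles. Go from $U$ to $U'$ by flipping the pairs of $\pi$ one at a time, around each cycle in turn, in an order fixed by $(\pi,\pi')$. There are at most $n/2$ steps.

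Let $W$ be the set reached before a given step, let $e$ be the next pair, and put $W'=W\triangle D$. The set $W\triangle U$ is a union of pairs of $\pi$. It is also a union of pairs of $\pi'$, apart from a set $q$ that is empty or consists of the two ends of the unfinished arc. By (11), the weight of the term equals
$$
F(W,W';\pi)\,F(W\triangle q,W'\triangle q;\pi').
$$

For a fixed step number, $(W,W',\pi,\pi')$ determines $(U,U')$. Summing over pairings with given $q$ and $e$ gives at most $\Omega(W)\Omega(W')\Omega(W\triangle q)\Omega(W'\triangle q)$. By the Schwarz inequality and (8), the sum of this over $W'$ is at most $\Omega(W)^2/\rho$. There are at most $n^2$ choices of $q$, so
$$
{\rm Var}\,f\le\frac{n^4}{8\rho}\sum_{{\rm pairs}\ e}\sum_W\Omega(W)^2[\nabla_ef(W)]^2 .
$$

Finally, flip each pair $e$ by flipping the bonds of a path between its two sites. Every intermediate set differs from $W$ in at most two sites. By (8) and the Schwarz inequality, the inner sum is at most $2n\rho^{-2}\mathcal E(f)/J$. Hence
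$$
\text{the gap within either parity sector is at least }J\rho^3/n^7 . \tag{12}
$$

We can now show that actions add when subgraphs are joined. Let $B_1,\dots,B_N$, with $N\ge1$, be disjoint connected subgraphs of $G$. Let $\rho_*\le1$ be a lower bound on $\rho$ for $G$ and all the $B_i$. Choose $\beta=Cn^9/\rho_*^3$, with $C$ large and $\beta\Gamma\ge1$.

By (12), the higher levels change each sector's partition function by a relative amount at most $2^n\exp(-\beta J\rho_*^3/n^7)$. By (7), this is less than $\frac18\min(1,\beta\Delta)$ for each of our graphs. Therefore
$$
\tfrac18e^{-S}\le\tfrac18\min(1,\beta\Delta)\le r_\beta\le2\beta\Delta=4\beta\Gamma e^{-S}.
$$
(A related use of the gap within a sector appears in Ref. [10].) Inserting these bounds in (6) gives
$$
S(G)\ge\sum_{i=1}^NS(B_i)-CN\ln(n/\rho_*). \tag{13}
$$
This is a quantum counterpart of the inequality used in Ref. [11], and it holds for every $\Gamma$.

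The loss in (13) is too large for a single application to many small subgraphs, so we apply it hierarchically. Explore $K$ depth first from the origin. From the current site, bonds to unvisited sites are examined in a fixed order of displacements. We move along the first open one, and step back to the parent when none is left.

Let $v_1,\dots,v_{|K|}$ be the sites in order of visit, and put $V_t=\{v_1,\dots,v_t\}$. Let $\mathcal F_t$ be the record up to the arrival at $v_t$, including all bonds within $V_t$. For $t>|K|$ it is the complete record. The *branch* $T_t$ consists of $v_t$, its descendants, and all open bonds among them. Branches are nested or disjoint, and each occupies an interval of times.

Write $K(y,V)$ for the cluster of $y$ in a fresh configuration from which the sites $V$ have been deleted. It is empty if $y\in V$. Given $\mathcal F_t$, the branch $T_t$ has the law of $K(v_t,V_{t-1})$. In particular it is stochastically smaller than $K$.

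We claim that every family $\mathcal A$ of disjoint branches, each with at least $m\ge4$ sites, satisfies
$$
S(K)\ge\sum_{A\in\mathcal A}S(A)-\mathcal L_m, \tag{14}
$$
where $\mathcal L_m$ does not depend on $\mathcal A$ and, uniformly in $n$,
$$
\|\mathcal L_m\|_n\le Cm^{-a}\ \ \text{for all }\Gamma,\qquad \|\mathcal L_m\|_n\le C(\ln m)^3/m\ \ \text{for }\Gamma<J. \tag{15}
$$

To see this, split the exploration tree recursively into subtrees, each carrying all its internal bonds. A subtree equal to a member of $\mathcal A$ is kept, and one containing no member is discarded. In any other subtree $B$, choose a site whose removal leaves components of at most $|B|/2$ sites. If this site belongs to a member $A$, split $B$ into $A$ and $B\setminus A$. Otherwise remove the site. Apply (13) at every split.

Any subtree that is split later has at most half the size of $B$. The split subtrees with $2^j\le|B|<2^{j+1}$ are thus disjoint, and they occur only for $2^{j+1}>m$.

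Let $N_j$ count the sites whose branch has more than $2^{j/2}$ sites. A path in the tree contains at most $2\cdot2^{j/2}$ other sites. The tree diameters at level $j$ therefore sum to at most $2|K|2^{-j/2}+N_j$.

Let $N_j'$ count the sites with at least $j^2$ children. A split at such a site costs at most $C4^j$. Every other split produces at most $j^2+1$ parts. By (9), the total loss at level $j$ is at most
$$
Cj^2\big(|K|2^{-j/2}+N_j\big)+C4^jN_j' .
$$
For $\Gamma<J$ it is at most $Cj^3|K|2^{-j}+C4^jN'_j$.

Conditioning on $\mathcal F_t$ gives $\|N_j\|_n\le bQ(2^{j/2})$. It also gives $\|N_j'\|_n\le Ce^{-j^2}$, since the coordination number has all exponential moments. Summing over $j$ proves (14) and (15).

It remains to cover a large cluster with branches that resemble independent critical clusters. Let $\mathcal W_m$ be the set of connected graphs with $m\le|A|<bm$ and at most $C_1m$ bonds. If the bonds of $K$ are revealed site by site, their number is dominated by a sum of independent coordination numbers. We can therefore fix $C_1$ so that
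$$
\mathbb P\big(|K|<bm,\ e(K)>C_1m\big)\le e^{-m}. \tag{16}
$$
For large $m$ it follows that $\mathbb P(K\in\mathcal W_m)\ge Q(m)/3$. By (7), $S\le Cm$ on $\mathcal W_m$. The constant in (3) will be
$$
\kappa=\limsup_{m\to\infty}\kappa_m,\qquad \kappa_m=\frac{\mathbb E[S(K);K\in\mathcal W_m]}{\mathbb E[\,|K|\,;K\in\mathcal W_m]}. \tag{17}
$$

Fix a small $\eta>0$ and then a large $m$. Define $R$ by $R^\sigma=\ell_m/\eta$, and call $\{R\le|z|<2R\}$ the shell. Its total bond probability is
$$
\lambda=\sum_{\rm shell}w(z)\asymp\eta/\ell_m .
$$
Order the displacements so that those in the shell are preceded only by displacements of length at least $R$.

We say that a *piece* $T_{t+1}$ starts at time $t$ if $v_{t+1}$ is a child of $v_t$, the displacement $v_{t+1}-v_t$ is in the shell, and $T_{t+1}\in\mathcal W_m$. A piece is *maximal* if it is not contained in another piece.

Let $f$ be a function of graphs that vanishes outside $\mathcal W_m$, and is increasing with values in $[0,Cm]$ on $\mathcal W_m$. Note that $\lambda\mathbb Ef(K)\le C\eta$. We shall find an integer $h=h(m,\eta)$ with the following property. For every random set $U\subset\{1,\dots,|K|\}$ made of at most $1+\eta^2|K|/h$ intervals,
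$$
\sum_{\substack{\text{maximal pieces }A\\ \text{starting in }U}}f(A)=\lambda\,\mathbb Ef(K)\,|U|+\delta,\qquad \limsup_{n\to\infty}\|\delta\|_n\le C\eta^{1+a}. \tag{18}
$$
The constants here do not depend on $\eta$ or $m$.

The main point is that a long bond usually lands where the visited sites have little effect on the new branch. Let $g$ be an increasing function of graphs, with $0\le g\le1$ and $g(\emptyset)=0$. The defect
$$
\mathcal D(V,y)=\mathbb Eg(K)-\mathbb Eg(K(y,V))
$$
is non-negative and increases with $V$. Replace $V_t$ by $K$, and use translation invariance to move $v_t$ to the origin. This gives
$$
\mathbb E\Big[\sum_{t\le|K|}\mathcal D(V_t,v_t+z);\,|K|<bn\Big]\le\mathbb E\big[\min(|K|,bn)\,\mathcal D(K,z)\big]\le\Lambda(z), \tag{19}
$$
where $\Lambda(z)=\mathbb E[\min(|K|,bn);z\in K]$.

For the second inequality, let $K_z$ be the actual cluster of $z$. Given $K$, on the event $z\notin K$, it has the law of $K(z,K)$. The middle expression in (19) thus equals
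$$
\ell_{bn}\,\mathbb Eg(K)-\mathbb E[\min(|K|,bn)\,g(K_z);z\notin K].
$$
The Harris inequality [16] gives $\mathbb E[\min(|K|,bn)g(K_z)]\ge\ell_{bn}\mathbb Eg(K)$, and the bound follows.

To estimate $\Lambda$, join each site independently to a ghost site with probability $1-e^{-1/(bn)}$. The origin is connected to the ghost with probability $\vartheta\le\ell_{bn}/(bn)\le CQ(n)$. By the BK inequality [16], the origin and $z$ are connected in the enlarged graph with probability at most $\tau(z)+\vartheta^2$.

Gladkov's inequality [17] states that $\mathbb P(xyz)^2\le8\,\mathbb P(xy)\mathbb P(yz)\mathbb P(xz)$ for independent bond percolation, where each factor is the probability that the listed sites lie in one cluster. Apply it to the origin, $z$ and the ghost in finite boxes, and pass to the limit. Since $\min(x,1)\le2(1-e^{-x})$, we obtain
$$
\Lambda(z)\le C\ell_n\big[\sqrt{\tau(z)}+Q(n)\big]. \tag{20}
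$$
By (4) and the Schwarz inequality, the $w$-weighted average of $\sqrt\tau$ over the shell is at most
$$
CR^{-(d-\sigma)/2}\le C\eta^{(d-\sigma)/2\sigma}\,Q(m). \tag{21}
$$
The last step uses $Q(m)\ge cm^{-(d-\sigma)/(d+\sigma)}$. This is where the long-range character of the critical point is essential.

Now let $\xi_t=f(T_{t+1})$ if a piece starts at $t$, and $\xi_t=0$ otherwise. For $t\le|K|$,
$$
\mathbb E[\xi_t|\mathcal F_t]=\sum_{\rm shell}w(z)\,[1-O(\lambda)]\;\mathbb Ef\big(K(v_t+z,V_t)\big),
$$
where the bracket is the probability that no earlier bond is taken.

The function $f$ is a difference of two increasing functions bounded by $Cm$. Indeed, one may add and subtract $Cm$ times the indicator that a graph has at least $bm$ sites or more than $C_1m$ bonds. Equations (19)–(21) therefore give
$$
\Big\|\sum_{t\le|K|}\big|\mathbb E[\xi_t|\mathcal F_t]-\lambda\mathbb Ef(K)\big|\Big\|_n\le C\lambda\eta+Cm\lambda\big[\eta^aQ(m)+Q(n)\big]. \tag{22}
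$$
For large $m$, and then large $n$, the right side is at most $C\eta^{1+a}$.

Next consider the fluctuations $\zeta_t=\xi_t-\mathbb E[\xi_t|\mathcal F_t]$. They are bounded by $Cm$, vanish for $t>|K|$, and are determined by $\mathcal F_{t+bm+1}$. Terms more than $bm$ apart are thus orthogonal.

Divide time into consecutive blocks $I$ of length $h$. Conditionally on the record at the start of a block, $\sum_{t\in I}\zeta_t$ has second moment at most $Chm^3$. It vanishes if the exploration has already ended. Hence
$$
\Big\|\sum_I\Big|\sum_{t\in I}\zeta_t\Big|\Big\|_n\le C\sqrt{m^3/h}\,(1+h/\ell_n). \tag{23}
$$
We choose $h\ge m^3/\eta^4$.

At most $2+2\eta^2|K|/h$ blocks meet $U$ without being contained in it. Each contributes at most $C\eta h$ beyond the errors already counted in (22) and (23). Their total has norm at most $C\eta^3+o(1)$.

Finally we remove the non-maximal pieces. Such a piece requires a shell step at some time $t$, a site among the first $bm$ of the branch $T_{t+1}$, and a piece starting at that site. Successive conditioning bounds their mean number by $\lambda\cdot\ell_{bm}\cdot\lambda Q(m)$ for each visited $v_t$. Their contribution has norm at most $C\lambda^2\ell_m^2\le C\eta^2$. This completes the proof of (18).

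We now combine several scales, in the manner of the subadditive ergodic theorem and of quasi-tiling arguments [18]. Fix $\epsilon>0$ and put $\kappa'=\max(\kappa-\epsilon,0)$. Choose large scales $m_1<\dots<m_k$ with
$$
\kappa_{m_j}\ge\kappa',\qquad m_{j+1}>\max\{bm_j,\ h(m_j,\eta)/\eta^2\}.
$$
Examine first the displacements shorter than $2R_k$, from the longest to the shortest. This order is admissible for all $k$ shells.

Identify sites with their visiting times, and let $U_k=\{1,\dots,|K|\}$. For $j=k,\dots,1$, select the maximal pieces of scale $m_j$ that start in $U_j$, and delete their sites to obtain $U_{j-1}$. A newly selected piece is too small to contain an earlier one. It cannot lie inside an earlier one, because it starts in $U_j$. The selected pieces are therefore disjoint.

For $j<k$, the set $U_j$ has at most $1+|K|/m_{j+1}$ intervals, so (18) applies at every stage. Use it with $f=|A|$ and with $f=S(A)$ on $\mathcal W_{m_j}$. The pieces selected at stage $j$ then have total size and total action
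$$
\alpha_j|U_j|+\delta_j\quad\text{and}\quad\kappa_{m_j}\alpha_j|U_j|+\delta_j',
$$
where $\alpha_j=\lambda_j\,\mathbb E[\,|K|\,;K\in\mathcal W_{m_j}]\asymp\eta$. In particular,
$$
|U_0|\le(1-c\eta)^k|K|+\sum_j|\delta_j| .
$$
Take $k=\lceil\ln(1/\epsilon)/(c\eta)\rceil$. Equation (14) then yields
$$
S(K)\ge\kappa'(1-\epsilon)|K|-C\sum_j\big(|\delta_j|+|\delta'_j|\big)-\mathcal L_{m_1}.
$$
For large $n$, the last two terms have norm at most $C\eta^a\ln(1/\epsilon)+Cm_1^{-a}$. Choose $\eta$ small and then $m_1$ large. Since $\epsilon$ is arbitrary, $\|(\kappa|K|-S)_+\|_n\to0$.

The opposite deviation is controlled by the definition (17), because
$$
\mathbb E\big[\,|S-\kappa|K||\,;\mathcal W_n\big]=2\,\mathbb E\big[(\kappa|K|-S)_+;\mathcal W_n\big]+(\kappa_n-\kappa)\,\mathbb E[\,|K|\,;\mathcal W_n]=o(\ell_n).
$$
By Markov's inequality and (16), the event that $n\le|K|<bn$ and $|S/|K|-\kappa|>\epsilon$ has probability $o(Q(n))$. Summing over the windows $n,bn,b^2n,\dots$ proves (3).

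To show that $\kappa>0$ for $\Gamma<J$, we need long paths inside the pieces. Lower $p_c$ to $p=p_c(1-1/s)$ by deleting bonds independently. Each open bond survives with probability at least $1-1/s$. The mean number of sites within graph distance $s\ge2$ of the origin at $p_c$ is therefore at most $4\chi(p)\le Cs^C$.

Take $s=m^{a'}$ with $a'$ small. The probability that $|K|\ge m$ and that $K$ contains no self-avoiding path of at least $s$ bonds is at most $Cs^C/m=o(Q(m))$.

Containing such a path is an increasing property. We can thus apply (18) at a single scale, with $f$ equal to $|A|$ times its indicator on $\mathcal W_m$. For this $f$ one has $\lambda\mathbb Ef(K)\ge c\eta$. By (10) and monotonicity, each piece counted has action at least $cm^{a'}$. Equations (14) and (15) give
$$
\liminf_{n\to\infty}\frac{\mathbb E[S;\mathcal W_n]}{\ell_n}\ge c\,m^{a'-1}\big(c\eta-C\eta^{1+a}\big)-C\frac{(\ln m)^3}{m}.
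$$
The right side is positive for small $\eta$ and large $m$. This completes the proof of the main result.

Let us now derive the scaling properties. Define $\Gamma_0=\sup\{\Gamma:\kappa(\Gamma)>0\}$, so that $\Gamma_0\ge J$, and take $\Gamma<\Gamma_0$. By (7) and (16), the event that $S\ge s$ while $|K|<cs$ is exponentially unlikely. Equation (3) handles all larger clusters. Hence, for every small $\epsilon$ and all large $s$,
$$
(1-\epsilon)\,Q\!\left(\frac s{\kappa-\epsilon}\right)\le\mathbb P(S\ge s)\le(1+\epsilon)\,Q\!\left(\frac s{\kappa+\epsilon}\right).
$$
Put $s=\ln(2\Gamma/\omega)$. The fraction of spins in clusters with a gap below $\omega$ then obeys, as $\omega\to0$,
$$
\begin{aligned}
\mathbb P(\Delta\le\omega)&\sim A_0\sqrt{\kappa/s}, && \sigma<d/3,\\
\mathbb P(\Delta\le\omega)&\sim A_0\sqrt{\kappa/s}\;(\ln s)^{1/4}, && \sigma=d/3<2,\\
\mathbb P(\Delta\le\omega)&\asymp s^{-(d-\sigma)/(d+\sigma)}, && d/3<\sigma<1 .
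\end{aligned} \tag{24}
$$
Whenever $\kappa=0$, the same argument gives $\mathbb P(S\ge s)=o(Q(s))$ instead.

To obtain $\psi$, let $L$ be the median Euclidean distance of the sites of $K$ from the origin. This definition is insensitive to a few very long bonds. Take $\sigma<1$ with $\sigma\neq d/3$, and put
$$
\psi=\min\{2\sigma,\ (d+\sigma)/2\}. \tag{25}
$$
This is the fractal dimension found in Ref. [8]. We check that it relates $L$ to $|K|$. By (5), $\ell_n\asymp n^{\sigma/\psi}$.

The sum $\sum_{x\in K}\min(|x|,R)$ is at most the sum, over tree bonds $z$, of $\min(|z|,R)$ times the size of the branch beyond the bond. Its expectation on $\{|K|<bn\}$ is thus at most
$$
\ell_{bn}^2\sum_zw(z)\min(|z|,R)\le C\ell_n^2R^{1-\sigma}.
$$
Conditionally on $n\le|K|<bn$, it follows that $\mathbb P(L>R)\le C\ell_nR^{-\sigma}$.

Under the same conditioning,
$$
\mathbb P(L\le R)\le\frac{C}{n\ell_n}\sum_{|z|\le R}\Lambda(z).
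$$
For $\sigma>d/3$, Eqs. (4) and (20) bound the sum by $C\ell_n[R^{(d+\sigma)/2}+R^dQ(n)]$. For $\sigma<d/3$, the tree-graph inequality [16] applied to the origin, $z$ and the ghost gives $\Lambda(z)\le C\ell_n\sum_y\tau(y)\tau(z-y)$. The pointwise bound on $\tau$ then bounds the sum by $C\ell_nR^{2\sigma}$. In both cases $\mathbb P(L\le\epsilon n^{1/\psi})\le C\epsilon^\psi$ for $\epsilon<1$ and large $n$.

Together with (3), this shows that for $\Gamma<\Gamma_0$,
$$
\lim_{\epsilon\to0}\ \liminf_{n\to\infty}\ \mathbb P\big(\epsilon L^\psi\le S(K)\le L^\psi/\epsilon\ \big|\ |K|\ge n\big)=1 . \tag{26}
$$

Three features of these results should be noted. i) The ratio $S/|K|$ becomes non-random, although $|K|/L^\psi$ is controlled only up to fluctuations of order one. For $\sigma\le d/3$, the leading term of the gap distribution depends on the field only through $\sqrt{\kappa(\Gamma)}$. ii) The value $\psi=(d+\sigma)/2$ proposed in Ref. [5] is correct for $d/3<\sigma<1$. For smaller $\sigma$ it is replaced by $2\sigma$, and the tail exponent in (24) stays at $1/2$. iii) For $\Gamma<J$, Eqs. (8) and (9) give $\langle Z_iZ_j\rangle\ge c$ for all sites of a cluster. Its root-mean-square moment is therefore of order $|K|$, in agreement with the moment exponent $\phi=1$ of Refs. [4,5].

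In conclusion, the tunnelling action per spin of a large critical cluster is self-averaging at every transverse field. This gives the activated scaling law a well-defined coefficient and determines the low-energy gap distribution from the cluster-size distribution. Laws of large numbers for patterns in critical clusters have been studied recently [19]. The gap is not a sum of local terms, and the additional input required here is the additivity bound (13)–(15).

Some questions remain open. We have no closed form for $\kappa$. We have not proved that $\Gamma_0$ is finite, or that it coincides with the multicritical point of the phase diagram. For $\sigma\ge1$ and $\sigma>d/3$, Eqs. (3) and (24) are conditional on the third line of (5), which Ref. [8] derives from a correlation-length condition expected to hold throughout the long-range regime. Beyond the crossover to short-range behaviour the estimate (21) is not expected to hold, so a different covering argument would be needed there.

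---

[1] D. S. Fisher, Phys. Rev. Lett. **69**, 534 (1992); Phys. Rev. B **51**, 6411 (1995).

[2] T. Vojta, J. Phys. A **39**, R143 (2006).

[3] A. B. Harris, J. Phys. C **7**, 3082 (1974).

[4] T. Senthil and S. Sachdev, Phys. Rev. Lett. **77**, 5292 (1996).

[5] A. Dutta and R. Loganayagam, arXiv:cond-mat/0612420.

[6] T. Hutchcroft, *Sharp hierarchical upper bounds on the critical two-point function for long-range percolation on $\mathbb Z^d$*, arXiv:2202.07634.

[7] T. Hutchcroft, *Pointwise two-point function estimates and a non-perturbative proof of conditional critical exponent values for long-range percolation* (2024), Theorem 1.4.

[8] T. Hutchcroft, *Critical long-range percolation I, II, III*, arXiv:2508.18807, arXiv:2508.18808, arXiv:2508.18809.

[9] T. Hutchcroft, *New critical exponent inequalities for percolation and the random cluster model*, arXiv:1901.10363 (the version of $\gamma\le\delta-1$ for weighted graphs).

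[10] T. Grover, arXiv:2611.07400.

[11] B. Schapira and D. Valesin, arXiv:1509.04133; arXiv:1806.04491.

[12] B. Simon, Commun. Math. Phys. **31**, 127 (1973).

[13] C. Benassi, B. Lees and D. Ueltschi, *Correlation inequalities for the quantum XY model*, arXiv:1510.03215, Corollary 2.

[14] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961); P. Pfeuty, *ibid.* **57**, 79 (1970).

[15] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989); **22**, 1087 (1993); C. McQuillan, arXiv:1301.2880.

[16] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chaps. 2 and 6.

[17] N. Gladkov, *Percolation inequalities and decision trees*, arXiv:2408.08457, Theorem 1.1.

[18] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968); D. S. Ornstein and B. Weiss, J. Anal. Math. **48**, 1 (1987).

[19] *Scaling limits of random walks on critical percolation clusters*, arXiv:2612.14042, Sec. 3.
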